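\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bmu}{\bm\mu}

\title{\textsc{A Martingale Proof of the Existence\\ of Walsh Semimartingales}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\small
Ichiba, Karatzas, Prokaj and Yan showed that the Skorokhod reflection of a
continuous semimartingale can be unfolded along rays into a planar
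semimartingale, which solves a system of Harrison-Shepp type and divides its
local time among the rays according to a prescribed measure. We give a short
proof of this theorem. The downcrossing approximations and the law of large
numbers of the earlier arguments are replaced by one exact computation of a
conditional expectation, followed by optional sampling.
\end{abstract}

\section{Introduction and Summary}

Two questions lie behind this note. {\it When the excursions of a nonnegative
semimartingale are sent along independently chosen rays, why does a multiple of
local time appear in the dynamics of the resulting process? And can this be seen
without counting excursions?}

Independent signs on the excursions of reflecting Brownian motion give the skew
Brownian motion of \textsc{It\^o \& McKean} (1963), whose stochastic equation is
due to \textsc{Harrison \& Shepp} (1981). Independent angles give the diffusion
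of \textsc{Walsh} (1978), studied by \textsc{Barlow, Pitman \& Yor} (1989). The
reflection of a general continuous semimartingale was unfolded with fair signs
by \textsc{Prokaj} (2009), with biased signs by \textsc{Ichiba \& Karatzas}
(2014), and with arbitrary angles by \textsc{Ichiba, Karatzas, Prokaj \& Yan}
(2018), hereafter [IKPY]. Our subject is Theorem 2.1 of [IKPY], the main result
of that paper.

The proof in [IKPY] follows the method of \textsc{Prokaj}. One shows first that
the driver remains a semimartingale in the enlarged filtration. One then cuts
the path at its crossings of $(0,\varepsilon)$, integrates by parts, and lets
$\varepsilon\downarrow0$ with the help of the downcrossing theorem for local
time and a law of large numbers with a random number of terms. The approximation
is repeated for the absolute values of the co\"ordinates, and once more for the
``thinned'' processes. \textsc{Bouhadou \& Ouknine} (2013) approach the scalar
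case through the balayage formula, but identify its remainder by the same count
of crossings; this count also underlies the calculus of \textsc{Karatzas \& Yan}
(2019).

Here the path is never approximated. For each set $B$ of directions we write
down the compensator of the motion along the rays in $B$, and verify it by
integrating out the directions (Lemma \ref{lm:mart}). When $B$ is the whole
circle, this same lemma says that the driver remains a semimartingale. Comparing
$B$ with its complement identifies the martingale part in one line. The
equations and all the local times then follow by linearity and \textsc{Tanaka}'s
formula.

Several ingredients are borrowed. The process itself is the one proposed by
\textsc{Walsh} and used in [IKPY]. Lemma \ref{lm:labels}(a) is the observation
behind Proposition 2 of \textsc{Prokaj} (2009) and Proposition 3.1 of
\textsc{Ichiba \& Karatzas} (2014). Splitting at the first zero after a fixed
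time is a classical device from the theory of balayage (\textsc{Az\'ema \& Yor}
(1978)). The closest precedent for Lemma \ref{lm:mart} is \textsc{Barlow}'s
construction of a martingale with given absolute value, which treats fair signs
and submartingales whose drift is carried by the zero set; see \textsc{Barlow \&
Yor} (1980) and \textsc{Barlow} (1981). For a Brownian driver, martingales
attached to sets of rays appear in \textsc{Barlow, Pitman \& Yor} (1989).
Finally, it is customary in the theory of spider martingales to compare
components that are never positive together (\textsc{Barlow, \'Emery, Knight,
Song \& Yor} (1998)). Our contribution is the direct verification for an
arbitrary drift and an arbitrary spinning measure, and the derivation of the
entire theorem from it.

\medskip\noindent
{\it Preview:} Section \ref{sec:setting} states the theorem, along with the two
textbook facts on local time that we need. Section \ref{sec:disc} comments on
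the method and on the statement. The proof is in Section \ref{sec:proof}; it
uses no result from the papers just mentioned.

\section{The Setting and Results}\label{sec:setting}

Let $(\widetilde\Omega,\widetilde\F,\widetilde\PP)$,
$\widetilde{\mathbb F}=\{\widetilde\F(t)\}_{0\le t<\infty}$ be a filtered
probability space under the usual conditions, and let $U(\cdot)$ be a continuous
semimartingale on it, started at a constant $U(0)\ge0$. We write its
\textsc{Skorokhod} reflection as
\begin{equation}\label{eq:S}
S(t)\,:=\,U(t)+\max_{0\le u\le t}\big(-U(u)\big)^+\,=\,S(0)+M(t)+V(t)\,,
\qquad 0\le t<\infty\,.
\end{equation}
In this decomposition of $S(\cdot)$, the local martingale $M(\cdot)$ and the
finite-variation process $V(\cdot)$ are continuous and start at zero. After a
change on a null set, these path properties hold everywhere on
$\widetilde\Omega$. The zero set $\mathfrak Z:=\{t\ge0:S(t)=0\}$ is assumed to
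satisfy
\begin{equation}\label{eq:nonsticky}
\mathrm{Leb}(\mathfrak Z)=0\,,\qquad\widetilde\PP\text{-a.e.}
\end{equation}

For a continuous semimartingale $\Xi(\cdot)$ with local martingale part
$N(\cdot)$, we normalize the right local time at the origin as
$L^\Xi(\cdot):=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}
\int_0^\cdot\one_{\{0\le\Xi(t)<\varepsilon\}}\,\dd\langle\Xi\rangle(t)$. We
shall use the two standard identities
\begin{gather}
\int_0^\cdot\one_{\{\Xi(t)=0\}}\,\dd N(t)\,\equiv\,0\,,\label{eq:zero}\\
\Xi^+(\cdot)\,=\,\Xi^+(0)+\int_0^\cdot\one_{\{\Xi(t)>0\}}\,\dd\Xi(t)
+L^\Xi(\cdot)\,.\label{eq:tanaka}
\end{gather}
The first holds because, by the occupation times formula, the integral has zero
quadratic variation; the second is \textsc{Tanaka}'s formula. See Theorem VI.1.2
and Corollaries VI.1.6, VI.1.9 in \textsc{Revuz \& Yor} (1999), where local time
is twice ours. For $\Xi(\cdot)=S(\cdot)\ge0$ they give
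\begin{equation}\label{eq:LS}
L^S(\cdot)\,=\int_0^\cdot\one_{\{S(t)=0\}}\,\dd S(t)
\,=\int_0^\cdot\one_{\{S(t)=0\}}\,\dd V(t)\,.
\end{equation}

\subsection{The Main Result}

Let $\mathfrak S$ be the unit circle of $\R^2$. Put
$\ff(x)=(\ff_1(x),\ff_2(x))':=x/\|x\|$ for $x\ne\bm0$, and $\ff(\bm0):=\bm0$.
We are given a Borel probability measure $\bmu$ on $\mathfrak S$, the ``spinning
measure'', with image $\bm\nu$ on $[0,2\pi)$ under the map $\arg$; and a
starting point $\mathrm x\in\R^2$ with $\|\mathrm x\|=S(0)$. We set
\[
\alpha_i^{(\pm)}:=\int_{\mathfrak S}z_i^\pm\,\bmu(\dd z)\,,\qquad i=1,2\,.
\]
For a continuous process $X(\cdot)$ we write $\F^X(t):=\sigma(X(u),\,u\le t)$.
For a random time $\tau$, the history $\F^X(\tau)$ is the $\sigma$-algebra
generated by $\tau$ and the stopped path $X(\cdot\wedge\tau)$; see also
subsection \ref{sec:history}.

\begin{thm}\label{thm:main}
{\bf Existence of \textsc{Walsh} Semimartingales ([IKPY], Theorem 2.1):}
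The given filtered space has an enlargement $(\Omega,\F,\PP)$,
$\mathbb F=\{\F(t)\}_{0\le t<\infty}$, with a measure-preserving map
$\bm\pi:\Omega\to\widetilde\Omega$, on which $U(\cdot)$ and $S(\cdot)$ keep
their semimartingale decompositions, and which carries a continuous planar
semimartingale $X(\cdot)=(X_1(\cdot),X_2(\cdot))'$ with $\|X(\cdot)\|=S(\cdot)$
and
\begin{equation}\label{eq:system}
X_i(\cdot)\,=\,\mathrm x_i+\int_0^\cdot\ff_i\big(X(t)\big)\,\dd S(t)
+\big(\alpha_i^{(+)}-\alpha_i^{(-)}\big)L^S(\cdot)\,,\qquad i=1,2\,.
\end{equation}
Moreover, the following hold.

\smallskip\noindent
{\bf (i)} For $s\ge0$, let $\tau(s):=\inf\{t>s:X(t)=\bm0\}$. If
$\mathrm x\ne\bm0$, then $\ff(X(s))=\ff(\mathrm x)$ on $\{\tau(0)>s\}$. For any
$\mathrm x$, every $s\ge0$, Lebesgue almost every $t>0$ and every
$B\in\mathcal B(\mathfrak S)$,
\begin{equation}\label{eq:dist}
\PP\big(\,\ff(X(\tau(s)+t))\in B\;\big|\;\F^X(\tau(s))\big)\,=\,\bmu(B)\,,
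\qquad\PP\text{-a.e. on }\{\tau(s)<\infty\}\,.
\end{equation}

\noindent
{\bf (ii)} We have $L^{X_i}(\cdot)\equiv\alpha_i^{(+)}L^{\|X\|}(\cdot)$ for
$i=1,2$. These local times are flat off $\mathfrak Z$, and
$\int_0^\infty\one_{\{X(t)=\bm0\}}\,\dd t=0$ holds $\PP$-a.e.

\smallskip\noindent
{\bf (iii)} For every $A\in\mathcal B([0,2\pi))$, the thinned process
$R^A(\cdot):=\|X(\cdot)\|\,\one_A(\arg X(\cdot))$ is a continuous
semimartingale, and $L^{R^A}(\cdot)\equiv\bm\nu(A)\,L^{\|X\|}(\cdot)$.
\end{thm}

\section{Discussion and Ramifications}\label{sec:disc}

The proof rests on a choice of convention at the origin. Given
$B\subseteq\mathfrak S$, consider the indicator of the event that $X(\cdot)$ is
on a ray in $B$. At the origin we give it the value $\bmu(B)$, the chance that a
new excursion will use such a ray. Seen from any fixed time, the resulting
process $P^B(\cdot)$ keeps its present value until the next zero of $S(\cdot)$,
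and has mean $\bmu(B)$ from then on. Its forecast thus changes only once, at a
moment when $S(\cdot)$ vanishes; so the product $P^B(\cdot)S(\cdot)$ has drift
$P^B\,\dd V$. By (\ref{eq:LS}), the part of this drift carried by $\mathfrak Z$
is $\bmu(B)\,\dd L^S$. This is where the local time in (\ref{eq:system}) comes
from.

\subsection{Scope of the Argument}

We shall use only that $S(\cdot)$ is a nonnegative continuous semimartingale.
The condition (\ref{eq:nonsticky}) is needed for (\ref{eq:dist}) and for the
last claim of (ii), and nowhere else. For the reflection (\ref{eq:S}), one may
replace $\dd S$ by $\dd U$ in (\ref{eq:system}), since $S(\cdot)-U(\cdot)$ is
flat off $\mathfrak Z$ and $\ff(\bm0)=\bm0$.

\subsection{The Conditioning in Property (i)}\label{sec:history}

The history in (\ref{eq:dist}) refers to the natural filtration of $X(\cdot)$,
not to its right-continuous version, and this is unavoidable. Take $U(t)=|1-t|$
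and $s=1/2$, so that $S(\cdot)=U(\cdot)$, $L^S(\cdot)\equiv0$ and $\tau(s)=1$.
For {\it any} solution of (\ref{eq:system}) with radial part $S(\cdot)$, the
vector $X(1+t)=\int_1^{1+t}\ff(X(u))\,\dd u$ has length $t$. This forces
$\ff(X(\cdot))$ to be constant on $(1,\infty)$, and its value there is
$\F^X(1+)$-measurable. Hence (\ref{eq:dist}) cannot hold given $\F^X(1+)$,
unless $\bmu$ is a point mass. Remark \ref{rem:plus} shows that the distinction
disappears when no excursion starts at $\tau(s)$, as for a Brownian driver.

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The Construction}

Let $(\Omega,\F,\PP)$ be the completed product of
$(\widetilde\Omega,\widetilde\F,\widetilde\PP)$ with
$(\mathfrak S,\mathcal B(\mathfrak S),\bmu)^{\otimes\mathbb N}$. Objects defined
on $\widetilde\Omega$ are carried to $\Omega$ by the projection $\bm\pi$. The
co\"ordinates $\xi_1,\xi_2,\dots$ of the second factor are the {\it labels}; we
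also put $\xi_0:=\ff(\mathrm x)$ and $\xi_\infty:=\bm0$. We denote by $\E_\xi$
integration over the labels with $\widetilde\omega\in\widetilde\Omega$ held
fixed, so that $\E=\widetilde\E\,\E_\xi$.

Enumerate the nonnegative rationals as $q_0=0,q_1,q_2,\dots$, and define
\[
\kappa(t):=\inf\big\{k\ge0:\ S(\cdot)>0\text{ throughout }
[t\wedge q_k,\,t\vee q_k]\big\}\,,\qquad
Z(t):=\xi_{\kappa(t)}\,,\qquad X(t):=Z(t)S(t)\,.
\]
The index $\kappa$ is a measurable function of $(t,\widetilde\omega)$, infinite
exactly on $\mathfrak Z$. It is constant on each excursion interval, that is, on
each component of $[0,\infty)\setminus\mathfrak Z$. It takes different values on
different intervals, and vanishes only on the interval containing $t=0$, if
there is one. Thus $X(0)=\mathrm x$, $\|X(\cdot)\|=S(\cdot)$ and
$\ff(X(\cdot))=Z(\cdot)$.

Functions $\varphi$ on $\mathfrak S$ are extended by $\varphi(\bm0):=0$. For
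bounded $\varphi$ the process $\varphi(Z(\cdot))S(\cdot)$ is continuous, because
$Z(\cdot)$ is locally constant wherever $S(\cdot)>0$. In particular, $X(\cdot)$
is continuous. We set $\F^\circ(t):=\widetilde\F(t)\vee\F^X(t)$, and take for
$\mathbb F$ the usual augmentation of
$\mathbb F^\circ=\{\F^\circ(t)\}_{0\le t<\infty}$. Borel functions of $X(\cdot)$
are $\mathbb F^\circ$-predictable; among them are $Z(\cdot)$ and
\[
P^B(\cdot)\,:=\,\one_B\big(Z(\cdot)\big)+\bmu(B)\,\one_{\{S(\cdot)=0\}}\,,
\qquad B\in\mathcal B(\mathfrak S)\,.
\]

\begin{lm}\label{lm:labels}
Let $s\ge0$, and let $H$ be bounded and $\F^\circ(s)$-measurable.

\smallskip\noindent
(a) The random variable $\E_\xi[H]$ is $\widetilde\F(s)$-measurable.

\smallskip\noindent
(b) For every $\widetilde\omega$ and $u\ge s$ such that $S(\cdot)$ has a zero in
$[s,u]$, we have $\,\E_\xi[HP^B(u)]=\bmu(B)\,\E_\xi[H]$.
\end{lm}

\noindent{\it Proof:} (a) By the monotone class theorem we may take
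$H=\widetilde H\,\psi(Z(t_0),\dots,Z(t_n))$, with $0=t_0<\dots<t_n\le s$, with
$\widetilde H$ bounded and $\widetilde\F(s)$-measurable, and $\psi$ bounded and
Borel. The labels are I.I.D., so for fixed $\widetilde\omega$ the law of
$(Z(t_0),\dots,Z(t_n))$ depends only on which points $t_j$ lie in $\mathfrak Z$
and which intervals $[t_{j-1},t_j]$ meet $\mathfrak Z$. These are finitely many
events of $\widetilde\F(s)$.

(b) If $S(u)=0$, then $P^B(u)=\bmu(B)$. Otherwise the excursion interval
containing $u$ is disjoint from $[0,s]$. Then $P^B(u)=\one_B(\xi_k)$ with
$k=\kappa(u)\ge1$, whereas $H(\widetilde\omega,\cdot)$ depends only on the other
labels. \qed

\subsection{The Martingale}

\begin{lm}\label{lm:mart}
For every $B\in\mathcal B(\mathfrak S)$, the process
\[
N^B(\cdot)\,:=\,P^B(\cdot)S(\cdot)-\int_0^\cdot P^B(u)\,\dd V(u)
\]
is a continuous local martingale of $\,\mathbb F$.
\end{lm}

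\noindent{\it Proof:} Since $P^B(\cdot)S(\cdot)=\one_B(Z(\cdot))S(\cdot)$, the
process $N^B(\cdot)$ is continuous and $\mathbb F^\circ$-adapted. Fix $s\le t$
and a bounded, $\F^\circ(s)$-measurable $H$. Introduce the
$\widetilde{\mathbb F}$-stopping time $\rho:=\inf\{u\ge s:S(u)=0\}$, and
\[
h_1:=\E_\xi\big[HP^B(s)\big]\,,\qquad h_2:=\bmu(B)\,\E_\xi[H]\,.
\]
By Lemma \ref{lm:labels}(a), these bounded random variables are
$\widetilde\F(s)$-measurable. Now $\E_\xi[HP^B(u)]$ equals $h_1$ for
$s\le u<\rho$, since $P^B(u)=P^B(s)$ there; and it equals $h_2$ for $u\ge\rho$,
by Lemma \ref{lm:labels}(b). Using $S(\rho)=0$ on $\{\rho<\infty\}$ in the first
line below, and \textsc{Fubini}'s theorem in the second, we get
\begin{align*}
\E_\xi\Big[H\big(P^B(t)S(t)-P^B(s)S(s)\big)\Big]
&=h_1\big(S(t\wedge\rho)-S(s)\big)+h_2\big(S(t)-S(t\wedge\rho)\big)\,,\\
\E_\xi\Big[H\int_s^tP^B(u)\,\dd V(u)\Big]
&=h_1\big(V(t\wedge\rho)-V(s)\big)+h_2\big(V(t)-V(t\wedge\rho)\big)\,.
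\end{align*}
Subtraction gives, for every $\widetilde\omega$ and every $t\ge s$,
\begin{equation}\label{eq:key}
\E_\xi\Big[H\big(N^B(t)-N^B(s)\big)\Big]
=h_1\big(M(t\wedge\rho)-M(s)\big)+h_2\big(M(t)-M(t\wedge\rho)\big)\,.
\end{equation}

Let $T_n$ be the first time that $|M(\cdot)|$ plus the total variation of
$V(\cdot)$ reaches $n$. These $\widetilde{\mathbb F}$-stopping times increase to
infinity. The identity (\ref{eq:key}) persists when $N^B(\cdot)$ and $M(\cdot)$
are both stopped at $T_n$: if $T_n\le s$ both sides vanish, and otherwise we
replace $t$ by $t\wedge T_n$. The stopped processes are bounded, and the
right-hand side has zero expectation by optional sampling in
$\widetilde{\mathbb F}$. Hence $N^B(\cdot\wedge T_n)$ is an
$\mathbb F^\circ$-martingale. Being bounded and continuous, it is also an
$\mathbb F$-martingale. \qed

\medskip
For $B=\mathfrak S$ we have $P^B(\cdot)\equiv1$ and $N^B(\cdot)=S(0)+M(\cdot)$.
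Thus $M(\cdot)$ is an $\mathbb F$-local martingale; so $U(\cdot)$ and $S(\cdot)$
keep their decompositions in $\mathbb F$, and (\ref{eq:LS}) remains valid there.

\subsection{The Equation and the Local Times}

\begin{prop}\label{prop:phi}
For every bounded Borel function $\varphi:\mathfrak S\to\R$, the process
$Y(\cdot):=\varphi(Z(\cdot))S(\cdot)$ is a continuous
$\mathbb F$-semimartingale, with
\begin{gather}
Y(\cdot)\,=\,Y(0)+\int_0^\cdot\varphi\big(Z(t)\big)\,\dd S(t)
+\Big(\int_{\mathfrak S}\varphi\,\dd\bmu\Big)L^S(\cdot)\,,\label{eq:phi}\\
L^Y(\cdot)\,=\,\Big(\int_{\mathfrak S}\varphi^+\,\dd\bmu\Big)L^S(\cdot)\,.
\label{eq:philt}
\end{gather}
\end{prop}

\noindent{\it Proof:} Take first $\varphi=\one_B$, and let
$C:=\mathfrak S\setminus B$. By Lemma \ref{lm:mart}, the processes $\one_B(Z)S$
and $\one_C(Z)S$ are continuous semimartingales with local martingale parts
$N^B$ and $N^C$. The first process vanishes on $\{Z\notin B\}$ and the second on
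$\{Z\in B\}$, so (\ref{eq:zero}) gives $\one_{\{Z\notin B\}}\,\dd N^B=0$ and
$\one_{\{Z\in B\}}\,\dd N^C=0$. Also $N^B+N^C=S(0)+M$, because $P^B+P^C=1$.
Therefore
\[
\dd N^B\,=\,\one_B(Z)\,\dd N^B\,=\,\one_B(Z)\,\dd\big(N^B+N^C\big)
\,=\,\one_B(Z)\,\dd M\,.
\]
On the other hand, $P^B\,\dd V=\one_B(Z)\,\dd V+\bmu(B)\,\dd L^S$ by
(\ref{eq:LS}). Adding the two, we obtain (\ref{eq:phi}) for $\varphi=\one_B$.

The identity (\ref{eq:phi}) is linear in $\varphi$. It is preserved under
uniform limits, by dominated convergence for stochastic integrals
(\textsc{Revuz \& Yor} (1999), Theorem IV.2.12). So it holds for all bounded
Borel $\varphi$.

Finally, $\dd L^S$ is carried by $\mathfrak Z\subseteq\{Y=0\}$, so
(\ref{eq:phi}) gives $\one_{\{Y>0\}}\,\dd Y=\varphi^+(Z)\,\dd S$. Then
(\ref{eq:tanaka}) reads $\dd Y^+=\varphi^+(Z)\,\dd S+\dd L^Y$. Since
$Y^+=\varphi^+(Z)S$, comparison with (\ref{eq:phi}) for the function $\varphi^+$
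yields (\ref{eq:philt}). \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}:}

\smallskip\noindent
$\bullet~$ With $\varphi(z)=z_i$ we have $Y(\cdot)=X_i(\cdot)$, and Proposition
\ref{prop:phi} gives (\ref{eq:system}) as well as
$L^{X_i}(\cdot)=\alpha_i^{(+)}L^S(\cdot)$. The rest of (ii) follows from
(\ref{eq:LS}) and (\ref{eq:nonsticky}), since $X(\cdot)$ has zero set
$\mathfrak Z$. With $\varphi(z)=\one_A(\arg z)$ we have $Y(\cdot)=R^A(\cdot)$,
and the proposition gives (iii).

\smallskip\noindent
$\bullet~$ If $\mathrm x\ne\bm0$ and $\tau(0)>s$, then $\kappa(s)=0$, so
$\ff(X(s))=\xi_0=\ff(\mathrm x)$. It remains to prove (\ref{eq:dist}). The time
$\tau:=\tau(s)=\inf\{u>s:S(u)=0\}$ is a stopping time of the right-continuous
filtration $\widetilde{\mathbb F}$, hence of $\mathbb F^\circ$, and
$\F^X(\tau)\subseteq\F^\circ(\tau)$. Let $D\in\F^\circ(\tau)$ with
$D\subseteq\{\tau<\infty\}$, and let $t>0$. Fix $\widetilde\omega$ with
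$r:=\tau(\widetilde\omega)<\infty$; then $S(r)=0$. Lemma \ref{lm:labels}(b),
applied on $[r,r+t]$ to the $\F^\circ(r)$-measurable variable
$H=\one_{D\cap\{\tau\le r\}}$, gives
$\E_\xi[\one_DP^B(\tau+t)]=\bmu(B)\,\E_\xi[\one_D]$ at $\widetilde\omega$.
Integrating over $\widetilde\omega$, we obtain
\begin{equation}\label{eq:fresh}
\E\big[\one_D\,P^B(\tau+t)\big]\,=\,\bmu(B)\,\PP(D)\,.
\end{equation}
By (\ref{eq:nonsticky}) and \textsc{Fubini}'s theorem,
$\PP(\tau<\infty,\,S(\tau+t)=0)=0$ for almost every $t$. For such $t$ and every
$B$ we have $P^B(\tau+t)=\one_B(\ff(X(\tau+t)))$ a.e.\ on $\{\tau<\infty\}$. So
(\ref{eq:fresh}) proves (\ref{eq:dist}), even with the larger $\sigma$-algebra
$\F^\circ(\tau)$ in place of $\F^X(\tau)$. \qed

\begin{remark}\label{rem:plus}
Suppose that, a.e.\ on $\{\tau<\infty\}$, the zeros of $S(\cdot)$ accumulate at
$\tau$ from the right. Then (\ref{eq:dist}) holds also given the
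$\sigma$-algebra $\F(\tau)$ of the augmented filtration. Indeed, up to a null
set, $\{\tau<\infty\}$ splits into disjoint events $G_r\in\widetilde\F$, indexed
by rationals $r$, on which $\tau<r<\tau+t$ and $S(\cdot)$ has a zero in
$[r,\tau+t]$. For $D\in\F(\tau)$, the event $D\cap\{\tau<r\}$ agrees a.e.\ with
an event of $\F^\circ(r)$. So Lemma \ref{lm:labels}(b) on $[r,\tau+t]$ gives
(\ref{eq:fresh}) for $D\cap G_r$, and we sum over $r$.
\end{remark}

\section*{Bibliography}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

\textsc{Az\'ema, J. \& Yor, M.} (1978) En guise d'introduction. In {\it Temps
Locaux}, {\it Ast\'erisque} {\bf 52-53}.

\textsc{Barlow, M.T.} (1981) Construction of a martingale with given absolute
value. {\it Annals of Probability} {\bf 9}, 314-320.

\textsc{Barlow, M.T., \'Emery, M., Knight, F.B., Song, S. \& Yor, M.} (1998)
Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non
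browniennes. {\it S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in
Mathematics {\bf 1686}, 264-305.

\textsc{Barlow, M.T., Pitman, J.W. \& Yor, M.} (1989) On Walsh's Brownian
motions. {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Mathematics
{\bf 1372}, 275-293.

\textsc{Barlow, M.T. \& Yor, M.} (1980) Sur la construction d'une martingale
continue, de valeur absolue donn\'ee. {\it S\'eminaire de Probabilit\'es XIV},
Lecture Notes in Mathematics {\bf 784}, 62-75.

\textsc{Bouhadou, S. \& Ouknine, Y.} (2013) On the time inhomogeneous skew
Brownian motion. {\it Bulletin des Sciences Math\'ematiques} {\bf 137};
arXiv:1204.0718.

\textsc{Harrison, J.M. \& Shepp, L.A.} (1981) On skew Brownian motion.
{\it Annals of Probability} {\bf 9}, 309-313.

\textsc{Ichiba, T. \& Karatzas, I.} (2014) Skew-unfolding the Skorokhod
reflection of a continuous semimartingale. In {\it Stochastic Analysis and
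Applications 2014}, 349-376. Springer; arXiv:1404.4662.

\textsc{Ichiba, T., Karatzas, I., Prokaj, V. \& Yan, M.} (2018) Stochastic
integral equations for Walsh semimartingales. {\it Annales de l'Institut Henri
Poincar\'e, Probabilit\'es et Statistiques} {\bf 54}. Our references are to
arXiv:1505.02504, version of October 2015.

\textsc{It\^o, K. \& McKean, H.P., Jr.} (1963) Brownian motions on a half-line.
{\it Illinois Journal of Mathematics} {\bf 7}, 181-231.

\textsc{Karatzas, I. \& Yan, M.} (2019) Semimartingales on rays, Walsh
diffusions, and related problems of control and stopping. {\it Stochastic
Processes and their Applications} {\bf 129}; arXiv:1603.03124.

\textsc{Prokaj, V.} (2009) Unfolding the Skorohod reflection of a
semimartingale. {\it Statistics and Probability Letters} {\bf 79}, 534-536.

\textsc{Revuz, D. \& Yor, M.} (1999) {\it Continuous Martingales and Brownian
Motion.} Third Edition, Springer-Verlag.

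\textsc{Walsh, J.B.} (1978) A diffusion with a discontinuous local time.
{\it Ast\'erisque} {\bf 52-53}, 37-45.

\endgroup
\end{document}
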